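\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hf}{\mathcal H}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of the rank dichotomy]{A short proof of the rank dichotomy for essential $C^1$ maps between spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 58C25; Secondary: 55Q25, 55Q40}
\keywords{Sard theorem, Hopf invariant, suspension, self-similar map}

\begin{document}

\begin{abstract}
Goldstein, Haj\l{}asz and Pankka proved that a homotopically nontrivial $C^1$ map $\Sph^{n+1}\to\Sph^n$ has rank $n$ on an open set with dense image when $n=2,3$, but may have rank less than $n$ at every point when $n\geq4$. We give short proofs of both statements. The first comes from folding the target along a plane, and the argument shows that the image even has full measure. The example for the second is the fixed point of an explicit contraction.
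\end{abstract}

\maketitle

\section{Introduction}

By Sard's theorem \cite{sard}, almost every point of $\Sph^n$ is a regular value of a given $C^2$ map $f:\Sph^{n+1}\to\Sph^n$. If $f$ is \emph{essential}, that is, not homotopic to a constant, then it is onto, and so the points where $df$ has rank $n$ are sent to a dense set. This reasoning fails in the class $C^1$, where Kaufman \cite{kaufman} found a map of a cube onto a square whose derivative nowhere has rank two. Guth \cite[p.~1889]{guth} asked whether an essential $C^1$ map between spheres can be degenerate at every point. Wenger and Young \cite{WY} produced Lipschitz examples, and the $C^1$ question was settled by the following result \cite[Theorem~1.2]{GHP}.

\begin{theorem}[Goldstein--Haj\l{}asz--Pankka]
\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] If $n\in\{2,3\}$ and $f\in C^1(\Sph^{n+1},\Sph^n)$ is essential, then the open set $\Omega=\{x:\rank df(x)=n\}$ has dense image in $\Sph^n$.
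\item[(b)] If $n\geq4$, then some essential $f\in C^1(\Sph^{n+1},\Sph^n)$ satisfies $\rank df<n$ at every point.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{main}.

The difficult case of (a) is $n=3$. Guth \cite[Proposition~13.4]{guth} used Steenrod squares to show that $\Omega\neq\varnothing$. The proof in \cite{GHP} finds two small fibers by Eilenberg's inequality and pulls them apart by a diffeomorphism. It then applies the generalized Hopf invariant of Haj\l{}asz, Schikorra and Tyson \cite{HST}, which rests on the $L^p$ Hodge decomposition. Later quantitative and H\"older versions of that invariant \cite{kumanduri,HMS} also depend on estimates for differential forms. We need none of these tools, because (a) follows from an elementary statement about continuous maps.

Identify $\Sph^d$ with $\R^d\cup\{\infty\}$ by stereographic projection. Let $\Gamma\subset\R^{n+1}$ be the union of the boundaries of all dyadic cubes.

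\begin{theorem}
\label{grid}
If $n\in\{2,3\}$ and $f:\Sph^{n+1}\to\Sph^n$ is continuous and essential, then $f(\Gamma)$ contains all but countably many points of $\Sph^n$.
\end{theorem}

To deduce (a), note that $\Gamma$ is a countable union of hyperplanes. If $\Pi$ is one of them, then every point of $\Pi\setminus\Omega$ is critical for $f|_\Pi$. Sard's theorem does hold for $C^1$ maps between manifolds of equal dimension, so $f(\Gamma\setminus\Omega)$ has measure zero. By Theorem~\ref{grid}, the set $f(\Omega)$ has full measure, and in particular it is dense.

Part (b) is the case $m=n+1$ of the next result, since for $n\geq 4$ the nonzero element of $\pi_{n+1}(\Sph^n)$ is a double suspension (Lemma~\ref{eta}).

\begin{theorem}
\label{double}
Let $m>n\geq4$. The double suspension of any continuous map $\phi:\Sph^{m-2}\to\Sph^{n-2}$ is homotopic to a map $f\in C^1(\Sph^m,\Sph^n)$ with $\rank df<n$ at every point.
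\end{theorem}

The Lipschitz version of Theorem~\ref{double} is due to Wenger and Young \cite{WY}. In the stable range, $C^1$ examples are given by \cite[Theorem~1.5]{GHP}. We keep the underlying idea of \cite{kaufman,WY}, which is to fill holes in the domain with rescaled copies of the map being built. From \cite{GHP} we take two devices: a model of the suspension that commutes with translations along an axis, and a map $\Lambda$ that flattens each coordinate separately.

The simplification comes from using just two holes, placed on that axis from the start. The basic step is then given by a formula. No diffeomorphisms are needed to rearrange the holes, and nothing has to be smoothed afterwards. The contraction principle, used as in Hutchinson's theory of self-similar sets \cite{hutchinson}, replaces the extension across a Cantor set.

Section~\ref{prelim} collects the classical topology that we use. Theorem~\ref{grid} is proved in Section~\ref{secgrid} and Theorem~\ref{double} in Section~\ref{secdouble}. These two sections are independent.

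Cubes are closed, with edges parallel to the axes. We write $I^d=[-1,1]^d$ and $|x|_\infty=\max_j|x_j|$, and $e_d$ is the last vector of the standard basis of $\R^d$. Smooth means $C^\infty$.

\section{Suspension and the Hopf invariant}
\label{prelim}

The first two lemmas are textbook facts. For the first, see \cite[Corollaries~4.24 and~4J.4]{hatcher}.

\begin{lemma}
\label{eta}
For $n\geq3$ the group $\pi_{n+1}(\Sph^n)$ has order two and is generated by the $(n-2)$-fold suspension of the Hopf fibration $\Sph^3\to\Sph^2$.
\end{lemma}

\begin{lemma}
\label{hopf}
The Hopf invariant is an isomorphism $\pi_3(\Sph^2)\to\Z$. It does not change when a map is composed with a reflection of $\Sph^2$.
\end{lemma}

See \cite[Example~4.45 and Section~4.B]{hatcher} and \cite[\S17]{BT}. The second assertion is visible in Whitehead's formula $\int_{\Sph^3}\omega\wedge d\omega$, where $d\omega$ is the pullback of the normalized area form: a reflection of $\Sph^2$ replaces $\omega$ by $-\omega$.

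We shall use the Hopf invariant in the way one uses the local degree. Let $Q\subset\R^4$ be a cube, let $g:Q\to\R^3$ be continuous, and let $y\notin g(\partial Q)$. Identify $\partial Q$ with $\Sph^3$ by projection from the center of $Q$, and denote by $\Hf(g,Q,y)\in\Z$ the Hopf invariant of
\[
\frac{g-y}{|g-y|}:\partial Q\to\Sph^2.
\]

\begin{lemma}
\label{index}
The integer $\Hf(g,Q,y)$ has the following properties.
\begin{enumerate}
\item[(i)] It vanishes if and only if $g|_{\partial Q}$ extends to a continuous map $Q\to\R^3\setminus\{y\}$.
\item[(ii)] It is a locally constant function of $y\in\R^3\setminus g(\partial Q)$.
\item[(iii)] If $\rho$ is the reflection in a plane, then $\Hf(\rho\circ g,Q,\rho(y))=\Hf(g,Q,y)$.
\item[(iv)] If $Q$ is divided into a grid of equal cubes $Q_i$ and $y\notin\bigcup_i g(\partial Q_i)$, then $\Hf(g,Q,y)=\sum_i\Hf(g,Q_i,y)$.
\end{enumerate}
\end{lemma}

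\begin{proof}
Properties (i)--(iii) follow at once from Lemma~\ref{hopf} and homotopy invariance. For (iv), the set $X=\bigcup_i\partial Q_i$ is the $3$-skeleton of a contractible complex, so it is $2$-connected. Thus $\pi_3(X)\cong H_3(X)$ by the Hurewicz theorem. The relation $[\partial Q]=\sum_i[\partial Q_i]$ holds in $H_3(X)$, and hence in $\pi_3(X)$. Apply to it the map $(g-y)/|g-y|:X\to\Sph^2$.
\end{proof}

\section{Proof of Theorem~\ref{grid}}
\label{secgrid}

We shall push a value out of the image of $f$, one cube at a time. The next lemma makes this possible. It is a topological substitute for the obstruction to extensions of low rank found in \cite{HST}.

\begin{lemma}
\label{fold}
Let $n\in\{2,3\}$, let $Q\subset\R^{n+1}$ be a dyadic cube, and let $g:Q\to\R^n$ be continuous. Suppose that $a,b\in\R^n\setminus g(Q\cap\Gamma)$ are distinct and that the segment $[a,b]$ misses $g(\partial Q)$. Then $g|_{\partial Q}$ extends to a continuous map $Q\to\R^n\setminus\{a\}$.
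\end{lemma}

\begin{proof}
For $n=2$ this holds because $\pi_2(\Sph^1)=0$. Let $n=3$, and let $\rho$ be the reflection that exchanges $a$ and $b$. Fold $\R^3$ along the mirror of $\rho$:
\[
\Phi(y)=
\begin{cases}
y&\text{if }|y-a|\leq|y-b|,\\
\rho(y)&\text{if }|y-a|\geq|y-b|.
\end{cases}
\]
Then $\Phi^{-1}(a)=\{a,b\}$. Divide $Q$ into equal dyadic cubes $Q_i$ so small that $\diam g(Q_i)<|a-b|/2$. We claim that, for each $i$,
\begin{equation}
\label{small}
\Hf(\Phi\circ g,Q_i,a)=\Hf(g,Q_i,a)+\Hf(g,Q_i,b).
\end{equation}
All three terms are defined, since $\partial Q_i\subset\Gamma$. If $a\in g(Q_i)$, then $\Phi\circ g=g$ on $Q_i$ and $b\notin g(Q_i)$, so \eqref{small} follows from Lemma~\ref{index}(i). If $b\in g(Q_i)$, then $\Phi\circ g=\rho\circ g$ on $Q_i$ and $a\notin g(Q_i)$, so it follows from (i) and (iii). In the remaining case all three terms vanish by (i).

Summing over $i$ and using (iv) and (ii), we get
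\[
\Hf(\Phi\circ g,Q,a)=\Hf(g,Q,a)+\Hf(g,Q,b)=2\Hf(g,Q,a).
\]
Let $\ell$ be the closed ray from $a$ through $b$. Since $\Phi^{-1}(\ell)=[a,b]$, the map $\Phi\circ g$ sends $\partial Q$ into $\R^3\setminus\ell$, which is a star-shaped subset of $\R^3\setminus\{a\}$. The left-hand side is therefore zero. Hence $\Hf(g,Q,a)=0$, and (i) gives the extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{grid}]
After rotating the target we may assume that $f(\infty)=\infty$. Suppose that $E=\R^n\setminus f(\Gamma)$ is uncountable. Then some point $a\in E$ is not isolated in $E$.

The compact set $f^{-1}(a)$ lies in the open set $f^{-1}(\R^n)\subset\R^{n+1}$. Cover it by distinct dyadic cubes $Q_1,\dots,Q_N\subset f^{-1}(\R^n)$ of the same size. The compact set $\bigcup_jf(\partial Q_j)\subset f(\Gamma)$ does not contain $a$, so it misses $[a,b]$ for some $b\in E\setminus\{a\}$ close to $a$.

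On each $Q_j$, replace $f$ by the extension of $f|_{\partial Q_j}$ given by Lemma~\ref{fold}. The new map is homotopic to $f$, by linear interpolation in $\R^n$ on each $Q_j$. It omits the value $a$, so it is homotopic to a constant. This contradicts the assumption that $f$ is essential.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{fold} ends by dividing by $2$ in $\pi_n(\Sph^{n-1})$. For $n\geq4$ this group is $\Z_2$, which explains why the argument stops at $n=3$.
\end{remark}

\begin{remark}
Theorem~\ref{grid} also gives the Lipschitz form of (a) stated in \cite[Theorem~1.3]{GHP}. Let $f$ be Lipschitz and essential, and let $A$ be the set where $df$ exists and has rank $n$. Let $Z$ be any null set containing the points of nondifferentiability. By Fubini's theorem we can translate the coordinates in $\R^{n+1}$ so that $\Gamma\cap Z$ has $n$-dimensional measure zero. The area formula on each hyperplane of $\Gamma$ shows that $f(\Gamma\setminus(A\setminus Z))$ is null, so $f(A\setminus Z)$ has full measure. Thus $f(A)$ is dense and, as $Z$ was arbitrary, $A$ has positive measure.
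\end{remark}

\section{Proof of Theorem~\ref{double}}
\label{secdouble}

We may assume that $\phi$ is smooth. Write points of $\R^m$ as $x=(x',t)\in\R^{m-1}\times\R$, and put
\[
h(x')=|x'|e^{-1/|x'|}\,\phi\Big(\frac{x'}{|x'|}\Big),\qquad h(0)=0,\qquad H(x',t)=(h(x'),t).
\]
The maps $h:\R^{m-1}\to\R^{n-1}$ and $H:\R^m\to\R^n$ are smooth and proper, and each vanishes only at the origin. Extended by $\infty\mapsto\infty$, the map $h$ represents the suspension of $\phi$, and $H$ represents the double suspension.

Next we choose a norm in which each half of a cube is similar to the whole, as with a sheet of A4 paper. For $d\in\{m,n\}$ define on $\R^d$
\[
L_d(x)=\Big(x_2,\dots,x_d,\frac{(-1)^{d-1}}{2}\,x_1\Big),
\qquad
\|x\|^2=\sum_{j=1}^d4^{j/d}x_j^2 .
\]
Then $\det L_d=1/2$ and $\|L_dx\|=2^{-1/d}\|x\|$. Operator norms and singular values below refer to these Euclidean norms. Since $m>n$, we can fix $\theta$ with $2^{1/m-1/n}<\theta<1$. Consider the similarities
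\[
\sigma_\pm(x)=\theta L_mx\pm\tfrac12e_m,
\qquad
\tau_\pm(y)=L_ny\pm\tfrac12e_n .
\]
The boxes $R_\pm=\sigma_\pm(I^m)$ are centered at $\pm\frac12e_m$ and lie in the interiors of the upper and lower halves of $I^m$. The similarity ratio of $\tau_\pm$ divided by that of $\sigma_\pm$ is
\[
q=2^{1/m-1/n}/\theta<1 .
\]

The construction rests on the following lemma. We first derive the theorem from it.

\begin{lemma}
\label{step}
There are a smooth odd function $\lambda:\R\to\R$, equal to $1$ on $[\frac14,\infty)$, and a smooth map $F_1:\R^m\to\R^n$ with the following properties. If $\Lambda(y)=(\lambda(y_1),\dots,\lambda(y_n))$ and $F_0=\Lambda\circ H$, then
\begin{enumerate}
\item[(i)] $F_1=F_0$ outside $I^m$;
\item[(ii)] $F_1=\tau_\pm\circ F_0\circ\sigma_\pm^{-1}$ on $R_\pm$;
\item[(iii)] $\rank dF_1<n$ outside $R_+\cup R_-$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{double}]
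Let $\mathcal X$ be the set of maps $F\in C^1(\R^m,\R^n)$ that agree with $F_0$ outside $I^m$. It is complete in the metric $\sup\|dF-d\widetilde F\|$. For $F\in\mathcal X$ put
\[
TF=F_1+\sum_\pm L_n\circ(F-F_0)\circ\sigma_\pm^{-1}.
\]
The two terms of the sum are $C^1$ and vanish outside $R_+$ and $R_-$, respectively. Hence $TF\in\mathcal X$ by (i), and (ii) gives
\[
TF=\tau_\pm\circ F\circ\sigma_\pm^{-1}\ \text{ on }R_\pm,
\qquad
TF=F_1\ \text{ elsewhere}.
\]
So $T$ is a contraction with constant $q$. Let $F\in\mathcal X$ be its fixed point.

Denote by $J(x)$ the product of the $n$ singular values of $dF(x)$. This continuous function vanishes outside $R_+\cup R_-$ by (iii). Since $F\circ\sigma_\pm=\tau_\pm\circ F$ on $I^m$, we have $J\circ\sigma_\pm=q^nJ$ there. Therefore $\max J=q^n\max J$, and so $J\equiv0$. That is, $\rank dF<n$ everywhere.

It remains to pass to spheres. Let $p:\Sph^n\to\Sph^n$ be a smooth map, homotopic to the identity, that collapses the hemisphere $\{|y|\geq1\}\cup\{\infty\}$ to its pole $\infty$. Put
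\[
f_s=p\circ\big((1-s)H+sF\big),\qquad 0\leq s\leq1 .
\]
At a point outside the compact set $I^m\cup H^{-1}(I^n)$, some coordinate $H_j$ satisfies $|H_j|>1$, and the $j$th coordinate of $F=\Lambda\circ H$ equals $\sgn H_j$. Thus $f_s=\infty$ there for every $s$, and $f_s$ extends to a homotopy of maps $\Sph^m\to\Sph^n$. The map $f=f_1$ equals $p\circ F$ on $\R^m$ and is constant near $\infty$. It is therefore of class $C^1$, with $\rank df<n$ everywhere. It is homotopic to $p\circ H$, and hence to the double suspension of $\phi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{step}]
We place a translate of $H$ in each half of $I^m$ and turn it into the position required by (ii). Flattening by $\Lambda$ will then make some coordinate constant near each point outside $R_+\cup R_-$.

Let $P(y)=(y_2,\dots,y_n,(-1)^{n-1}y_1)$ and $D_\pm(y)=(y_1,\dots,y_{n-1},(y_n\pm1)/2)$, so that $\tau_\pm=D_\pm\circ P$. Both $P$ and $(\theta L_m)^{-1}$ have positive determinant. Hence there are smooth paths of invertible matrices $A_s$ and $B_s$, $0\leq s\leq1$, that start at the identity and end at $A_1=P$ and $B_1=(\theta L_m)^{-1}$. Choose a smooth $\chi:\R^m\to[0,1]$ that equals $1$ on $R_+\cup R_-$ and has compact support in $(-1,1)^m\setminus\{t=0\}$. Define
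\[
u_\pm(x)=A_{\chi(x)}\,H\big(B_{\chi(x)}(x\mp\tfrac12e_m)\big).
\]
The map $u_\pm$ is smooth and proper, and it vanishes only at the center of $R_\pm$. We can therefore choose $0<\varepsilon<1/4$ such that
\begin{equation}
\label{eps}
|u_\pm(x)|_\infty>\varepsilon\ \text{ for }x\notin R_\pm,
\qquad
|h(x')|_\infty>\varepsilon\ \text{ for }|x'|_\infty\geq\tfrac34 .
\end{equation}
Let $\lambda$ be any smooth odd function equal to $1$ on $[\varepsilon,\infty)$, and set
\[
G=D_\pm\circ\Lambda\circ u_\pm\quad\text{on the half-space }\{\pm t\geq0\}.
\]
Outside $\supp\chi$ we have $u_\pm(x)=(h(x'),t\mp\frac12)$, and both formulas become
\begin{equation}
\label{G}
G(x)=\Big(\lambda(h_1(x')),\dots,\lambda(h_{n-1}(x')),\ \frac{\lambda(t-\frac12)+\lambda(t+\frac12)}{2}\Big).
\end{equation}
In particular, $G$ is well defined and smooth across $\{t=0\}$, and its last coordinate vanishes near that hyperplane.

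The map $G$ has property (ii). Indeed, $u_\pm=P\circ H\circ\sigma_\pm^{-1}$ on $R_\pm$, and $\Lambda$ commutes with $P$ because $\lambda$ is odd. It also has property (iii), since by \eqref{eps} some coordinate of $G$ is constant near any given point outside $R_+\cup R_-$.

To obtain (i) as well, let $K=\supp\chi\cup[-\frac34,\frac34]^m$. Take a smooth function $\psi$ supported in $I^m$ and equal to $1$ near $K$, and put
\[
F_1=\psi G+(1-\psi)F_0 .
\]
Then (i) and (ii) hold, and (iii) holds at points of $K$. Let $x=(x',t)\notin K$. By \eqref{G}, near $x$ the maps $G$, $F_0$ and $F_1$ have the same first $n-1$ coordinates $\lambda(h_j(x'))$. If $|x'|_\infty>\frac34$, one of these is constant near $x$ by \eqref{eps}. Otherwise $|t|>\frac34$, and near $x$ the last coordinates of $G$ and $F_0$, and so of $F_1$, all equal $\sgn t$. In both cases $\rank dF_1(x)<n$.
\end{proof}

\begin{thebibliography}{99}

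\bibitem{BT}
R. Bott, L. W. Tu, \emph{Differential Forms in Algebraic Topology}, Graduate Texts in Mathematics 82, Springer, 1982.

\bibitem{GHP}
P. Goldstein, P. Haj\l{}asz, P. Pankka, Topologically nontrivial counterexamples to Sard's theorem, \emph{Int. Math. Res. Not. IMRN} (2020), 7073--7096; arXiv:1804.07658.

\bibitem{guth}
L. Guth, Contraction of areas vs.\ topology of mappings, \emph{Geom. Funct. Anal.} 23 (2013), 1804--1902.

\bibitem{HMS}
P. Haj\l{}asz, J. Mirra, A. Schikorra, H\"older continuous mappings, differential forms and the Heisenberg groups, arXiv:2503.11506.

\bibitem{HST}
P. Haj\l{}asz, A. Schikorra, J. T. Tyson, Homotopy groups of spheres and Lipschitz homotopy groups of Heisenberg groups, \emph{Geom. Funct. Anal.} 24 (2014), 245--268.

\bibitem{hatcher}
A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{hutchinson}
J. E. Hutchinson, Fractals and self-similarity, \emph{Indiana Univ. Math. J.} 30 (1981), 713--747.

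\bibitem{kaufman}
R. Kaufman, A singular map of a cube onto a square, \emph{J. Differential Geom.} 14 (1979), 593--594.

\bibitem{kumanduri}
L. Kumanduri, Quantitative nullhomotopy and the Hopf invariant, arXiv:2106.01456.

\bibitem{sard}
A. Sard, The measure of the critical values of differentiable maps, \emph{Bull. Amer. Math. Soc.} 48 (1942), 883--890.

\bibitem{WY}
S. Wenger, R. Young, Lipschitz homotopy groups of the Heisenberg groups, \emph{Geom. Funct. Anal.} 24 (2014), 387--402.

\end{thebibliography}

\end{document}
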